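\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\qed}{\qquad $\Box$}

\title{A Short Proof of the Chisini Conjecture\\ in Degree at Least 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a short, self-contained proof of a theorem that
Nemirovski~\cite{Ne} deduced from the work of Kulikov~\cite{K1}.

\begin{thm}
\label{main}
Let $f_1:S_1\to\PP^2$ and $f_2:S_2\to\PP^2$ be generic morphisms
with the same branch curve. If one of them has degree at least~$12$,
then they are equivalent.
\end{thm}

Section~1 fixes the terminology and compares our argument with the
known one. Section~2 contains the proof and two by-products.

\medskip
\noindent
{\bf 1. Generic morphisms and the known proof.}
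Let $f:S\to\PP^2$ be a finite morphism of degree at least~$3$ from a
smooth irreducible complex projective surface. Its {\it ramification
divisor\/}~$R$ is the divisor of the Jacobian of~$f$, and its
{\it branch curve\/} is $B=f(R)$. One calls $f$ {\it generic\/} when
\begin{itemize}
\item[i)] $B$ is irreducible, and each of its singular points is a
  node or an ordinary cusp;
\item[ii)] $R$ is a smooth irreducible curve, and $f^*B=2R+C$ with
  $C$ reduced;
\item[iii)] the restriction $\nu:R\to B$ of $f$ is the normalization map.
\end{itemize}
An {\it equivalence\/} between $f_1$ and $f_2$ is an isomorphism
$S_1\to S_2$ over~$\PP^2$.

Chisini's conjecture~\cite{Ch} is the statement of Theorem~\ref{main}
with $5$ in place of~$12$. It would be false with~$4$, as the
coverings branched along a sextic with nine cusps show~\cite{Ca}.
Kulikov~\cite{K1} bounded the degrees of two inequivalent generic
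morphisms in terms of the degree, the genus and the number of cusps of
their common branch curve. Nemirovski~\cite{Ne} showed, using the
Bogomolov--Miyaoka--Yau (BMY) inequality, that this bound is always
below~$12$. The later results on generic projections~\cite{K2}, on
more singular branch curves~\cite{K3,K4} and on higher
dimensions~\cite{K5} build on these two papers.

Most of the work in the known proof goes into Kulikov's bound. The
normalized fibre product of the two coverings is shown to be
irreducible by a case analysis of subgroups of a product of symmetric
groups. It is shown to be smooth by means of local models over the
nodes and cusps. The intersection numbers of three curves on it are
then found by blowing up over the cusps, and the Hodge index theorem
is applied. Pl\"ucker's formulas and a pencil of lines supply the
required positivity and the Euler characteristic of~$S$.

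We keep Kulikov's idea of applying the index theorem on the fibre
product, and Nemirovski's idea of combining it with inequalities for
Chern numbers. What we remove is the local models, the blow-ups, the
case analysis and Pl\"ucker's formulas. The numerical part of the
proof is carried by a single line bundle, the cokernel of~$df$, and
irreducibility comes from counting one orbit. Nodes and cusps do not
appear in the argument at all.

No result of \cite{K1} or \cite{Ne} is assumed. We quote two general
facts about a smooth irreducible projective surface with canonical
class~$K$ and topological Euler characteristic~$e$; the known proof
also relies on both.
\begin{itemize}
\item[(A)] {\it If $M$ and $D$ are divisors and $M^2>0$, then
  $M^2D^2\le(M\cdot D)^2$.} This is the Hodge index theorem.
\item[(B)] {\it If the surface is of general type, then $K^2\le 3e$;
  otherwise $K^2\le 2e+3$.} The first part is the BMY
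  inequality~\cite{Mi,Ya}. The second is read off from the
  classification of minimal surfaces~\cite[Ch.~VI]{BHPV}: one has
  $K^2=0\le e$, or $K^2=2e$, or $(K^2,e)=(9,3)$. Blowing up preserves
  both inequalities.
\end{itemize}

\medskip
\noindent
{\bf 2. The cokernel of the differential and the fibre product.}
Let $f:S\to\PP^2$ be generic of degree~$N$. Write $H$ for the
pull-back of a line and put
$$
b=\deg B=H\cdot R,\qquad r=R^2 .
$$
Since $K_S=R-3H$, the adjunction formula gives
\begin{equation}
\label{adj}
\deg(T_S|_R)=3b-r,\qquad \deg T_R=3b-2r .
\end{equation}
As $R$ is the normalization of~$B$, the number $r$ depends only
on~$B$. It is positive because $\deg T_R\le 2$.

The differential $df$ has rank exactly one at each point of~$R$. Indeed,
at a zero of $df$ the Jacobian would vanish to second order, whereas
its divisor is smooth. So the images of $df$ along $R$ form a line
subbundle $L\subset\nu^*T_{\PP^2}$. Over a smooth point of $B$ its
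fibre is the tangent line to~$B$, and by continuity $L$ depends only
on~$B$. The same is then true of
$$
Q=\nu^*T_{\PP^2}/L\qquad\mbox{and}\qquad q=\deg Q=3b-\deg L .
$$

Given $p\in R$, take local coordinates $(x,y)$ at $\nu(p)$ such that
$dx$ is non-zero on~$L_p$. Then $x\circ f$ is part of a coordinate
system $(x,u)$ at~$p$, and
\begin{equation}
\label{loc}
f(x,u)=(x,h(x,u)).
\end{equation}
The Jacobian is $h_u$, and $L$ is spanned by $(1,h_x)$. The cokernel
of $df$ is locally $\OO_S/(h_u)=\OO_R$, so we have an exact sequence
of sheaves on~$S$,
$$
0\to T_S\to f^*T_{\PP^2}\to Q\to 0 .
$$
A line bundle of degree $q$ on~$R$, viewed as a sheaf on~$S$, has
$c_1=R$ and $c_2=r-q$. Whitney's formula therefore reads
$3N=e(S)-K_S\cdot R+r-q$. Together with $K_S=R-3H$, this gives
$$
e(S)=q-3b+3N,\qquad K_S^2=r-6b+9N,
$$
and hence
\begin{equation}
\label{chern}
3q-r=3e(S)-K_S^2+3b,\qquad 2q-r=2e(S)-K_S^2+3N .
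\end{equation}
By (B), one of these two numbers is positive. Since $r>0$, in either
case
\begin{equation}
\label{bmy}
0<r<3q .
\end{equation}

\smallskip
\noindent
{\it Proof of Theorem\/}~\ref{main}.
Suppose that $f_1$ and $f_2$ are not equivalent, and number them so
that $N=\deg f_1\ge\deg f_2$. We must show that $N<12$. Consider
$$
Z=\{(p_1,p_2)\in S_1\times S_2\mid f_1(p_1)=f_2(p_2)\}.
$$
We identify both ramification curves with the normalization $R$
of~$B$, and embed $R$ diagonally in~$Z$.

\smallskip
{\it Step 1: $Z$ is irreducible.}
Being finite over $\PP^2$ and locally defined by two equations, $Z$ is
a union of surfaces each of which maps onto~$\PP^2$. The group
$\Pi=\pi_1(\PP^2\setminus B)$ acts transitively on the fibre $\Phi_i$
of $f_i$ over the base point. The components of $Z$ correspond to the
$\Pi$-orbits in $\Phi_1\times\Phi_2$, that is, to the orbits in
$\Phi_1$ of the stabilizer $\Pi_2$ of a point of~$\Phi_2$.

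Now $\Pi$ is generated by meridians of~$B$, which act as
transpositions, so it acts on $\Phi_1$ as the full symmetric group.
If $\Pi_2$ preserves a subset of $k$ elements with $0<k<N$, then
counting the translates of this subset gives
$$
\binom Nk\le[\Pi:\Pi_2]=\deg f_2\le N .
$$
Thus $\deg f_2=N$ and $k\in\{1,N-1\}$, so $\Pi_2$ fixes a point
of~$\Phi_1$. The corresponding component of $Z$ is finite of degree
one over both of the smooth surfaces~$S_i$. It is therefore the graph
of an equivalence, contrary to our assumption.

\smallskip
{\it Step 2: near each point $p\in R$, the surface $Z$ consists of two
smooth branches crossing transversally along~$R$.}
Since $f_1$ and $f_2$ have the same~$L$, we can write both in the
form~(\ref{loc}) with the same $(x,y)$. Then $Z$ is the hypersurface
$$
F(x,u,v)=h_1(x,u)-h_2(x,v)=0 .
$$
The derivatives $F_u$ and $-F_v$ are the two Jacobians, so they vanish
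on~$R$. So does $F_x$, because $(1,\partial_xh_1)$ and
$(1,\partial_xh_2)$ both span~$L$. Hence, if $s=t=0$ are local
equations of the smooth curve $R$ in $(x,u,v)$-space, then
$$
F=\alpha s^2+2\beta st+\gamma t^2
$$
with holomorphic coefficients.

Suppose that $\beta^2-\alpha\gamma$ vanishes at~$p$. Then the Hessian
of $F$ at $p$ is the square of a linear form. Since $F_{uv}=0$, this
form omits $u$ or~$v$, so $dF_u$ or $dF_v$ vanishes at~$p$. This is
impossible, as both Jacobians have smooth divisors. Thus the quadratic
form above splits near $p$ into two independent linear factors in $s$
and~$t$, which define the two branches.

\smallskip
Let $X$ be a desingularization of $Z$ which coincides with the
normalization over a neighbourhood of~$R$, and let $D\subset X$ be the
preimage of~$R$. By Step~2, the map $\rho:D\to R$ is an unramified
double covering, possibly disconnected. Denote its involution
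by~$\iota$.

\smallskip
{\it Step 3: $D^2=q$.}
Let $V$ be the kernel of the surjection
$$
df_1-df_2:\ T_{S_1}|_R\oplus T_{S_2}|_R\longrightarrow L .
$$
It is a bundle of rank three containing $T_R$, and by (\ref{adj})
$$
\deg(V/T_R)=2(3b-r)-(3b-q)-(3b-2r)=q .
$$
At each point of $R$, the tangent planes to the two branches of $Z$
lie in $V$ and intersect exactly in~$T_R$. Consequently
$$
\rho^*(V/T_R)\cong\Lambda\oplus\iota^*\Lambda,
$$
where $\Lambda$ is the normal bundle of $D$ in~$X$. Taking degrees, we
get $2q=2D^2$.

\smallskip
To finish, let $M$ be the pull-back of the divisor $R\subset S_2$ under
the projection $X\to S_2$. This projection has degree~$N$ and maps $D$
onto $R$ with degree two, so $M^2=Nr>0$ and $M\cdot D=2r$. By Step~1
we may apply (A) on~$X$, which gives $Nrq\le 4r^2$, that is,
\begin{equation}
\label{hodge}
Nq\le 4r .
\end{equation}
In view of (\ref{bmy}), it follows that $N<12$.\qed

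\medskip
The restriction on the singularities of $B$ in condition~i) was never
used. We have therefore proved slightly more.

\begin{thm}
\label{sing}
Theorem~\ref{main} holds for finite morphisms of smooth irreducible
projective surfaces, of degree at least~$3$, that satisfy\/ {\rm ii)}
and\/~{\rm iii)}, whatever the singularities of the branch curve.
\end{thm}

If one of the two surfaces is not of general type, then (B) and the
second identity in~(\ref{chern}) give $r<2q$. So (\ref{hodge}) also
yields Theorem~2 of~\cite{Ne}, with no separate argument for~$\PP^2$.

\begin{cor}
If $S_1$ or $S_2$ is not of general type, then $12$ can be replaced
by~$8$ in Theorems~\ref{main} and~\ref{sing}.
\end{cor}

\medskip
\noindent
{\bf Remarks}

\noindent
$1^\circ$ Suppose that $B$ satisfies~i) and has degree~$2d$, geometric
genus~$g$ and $c$ cusps. The map $d\nu:T_R\to L$ has a simple zero over
each cusp and no other zeros, so $r=3d+g-1$ and $q=2r-c$. Thus
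(\ref{hodge}) is exactly Kulikov's bound, and $D$ is the curve denoted
by $\widetilde R$ in~\cite{K1}. For the sextic with nine cusps
$r=q=9$, and its coverings of degree~$4$ give equality
in~(\ref{hodge}).

\smallskip
\noindent
$2^\circ$ Step~3 was suggested by a standard fact about normal
crossings: along the double curve, the product of its two normal
bundles is ${\mathcal E}xt^1(\Omega^1_Z,\OO_Z)$; see~\cite{Fr}.

\smallskip
\noindent
$3^\circ$ Theorem~\ref{sing} overlaps with results of
Kulikov~\cite{K3,K4}. He obtains the bound~$12$ for pairs of coverings
with the same local monodromy data and with singularities from certain
classes. Some of these classes allow $R$ to be singular, a case not
treated here.

\end{document}
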